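\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\cA}{\mathcal A}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}

\title[Fisher information and volume doubling]
{Fisher information and volume doubling\\ for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider reversible Markov chains whose transition probabilities along edges
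are at least $\eps$ and whose reversible measure is comparable to counting
measure. Ding, Liu and Zhou proved that the Bakry--\'Emery condition
$\CD(K,\infty)$ then implies
\[
 \vol(B(o,2R))\le C_0e^{C_1\sqrt{K_-}\,R}\vol(B(o,R)).
\]
We give a short, self-contained proof of this theorem in its full generality.
The main step is a Riccati inequality for the Fisher information of M\"unch's
modified heat flow. We also give a shorter proof of their log-Harnack
inequality, with the explicit constant $10\pi/\eps^2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and previous results}
By the Bishop--Gromov theorem, doubling the radius of a ball in a complete
$n$-manifold of nonnegative Ricci curvature multiplies its volume by at
most~$2^n$. The condition $\CD(K,\infty)$ of Bakry and \'Emery~\cite{BE}
expresses a lower Ricci bound through the Laplacian alone, so it makes sense on
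graphs; see~\cite{LinYau}. Volume comparison is harder there, because the
condition contains no dimension and the graph Laplacian has no chain rule.

Under nonlinear variants of the condition with finite dimension, polynomial
growth was obtained by Bauer et al.~\cite{BHLLMY} and doubling by Horn, Lin, Liu
and Yau~\cite{HLLY}. M\"unch~\cite{Munch} introduced the modified heat flow
$\partial_tu=Lu+\Gamma u$ and deduced doubling for finite graphs from
$\CD(0,N)$. Russ and Pajot~\cite{RP} treated infinite graphs.

Cushing, Liu and Peyerimhoff~\cite{CLP} conjectured that $\CD(0,\infty)$ and a
degree bound already force polynomial growth. Blachar, Pajot and
Salez~\cite{BPS} proved doubling in the edge-regular case, and Guo, Huang and
Huang~\cite{GHH} proved it for all unweighted graphs of bounded degree, with the
non-normalized Laplacian. Ding, Liu and Zhou~\cite{DLZ} then allowed general
weights and an arbitrary lower curvature bound. Theirs is the only proof in this
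generality that we know of, and the purpose of this article is to simplify it.

\subsection{Main results}
Let $P=(p(x,y))$ be an irreducible Markov kernel on a finite or countable set
$V$, reversible for a positive measure $m$. Two distinct points are neighbours,
written $x\sim y$, if $p(x,y)>0$. We denote by $\dist$ the resulting graph
distance, by $B(o,R)$ its closed balls, and by $\vol(A)$ the $m$-measure of $A$.
Our standing hypothesis is that
\begin{equation}\label{eq:geometry}
 p(x,y)\ge\eps\quad(x\sim y),\qquad m_-\le m(x)\le\kappa m_-\quad(x\in V)
\end{equation}
for some $0<\eps\le1$, $m_->0$ and $\kappa\ge1$. Put $L=P-I$, and let
$p_t(x,y)$ be the kernel of $P_t=e^{tL}$. For $K\in\R$ put
$K_-=\max\{-K,0\}$ and $I_K(t)=\int_0^te^{2Ks}\dd s$. We give new proofs of the
following two results, which are Theorems~1.1 and~1.2 of~\cite{DLZ}.

\begin{theorem}[Volume doubling]\label{thm:main}
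For all $\eps,\kappa$ there are constants $C_0,C_1$ such that \eqref{eq:geometry}
and $\CD(K,\infty)$, with any $K\in\R$, imply
\[
 \vol(B(o,2R))\le C_0e^{C_1\sqrt{K_-}\,R}\vol(B(o,R))
 \qquad(o\in V,\ R>0).
\]
\end{theorem}

\begin{theorem}[Log-Harnack inequality]\label{thm:LH}
Suppose that \eqref{eq:geometry} and $\CD(K,\infty)$ hold, and let $t>0$ and
$x,y\in V$. If $f$ is bounded and $\inf f>0$, then
\begin{equation}\label{eq:LH}
 P_t(\log f)(x)\le\log P_tf(y)+\frac{10\pi}{\eps^2}\,\frac{\dist(x,y)^2}{I_K(t)}.
\end{equation}
Equivalently, the relative entropy $D(p_t(x,\cdot)\Vert p_t(y,\cdot))$ is at
most the last term of \eqref{eq:LH}.
\end{theorem}

On manifolds, inequalities of the form \eqref{eq:LH} are due to
Wang~\cite{Wang}. A version for chains of nonnegative Ollivier curvature was
proved by Zhou~\cite{Zhou}. The Li--Yau estimate and the sharp growth exponent,
which \cite{DLZ} derives after doubling, are not treated here.

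\subsection{Proof strategy}
We keep the outline of~\cite{DLZ}. The log-Harnack inequality gives a rough
polynomial bound on volumes. This bound allows one to start the modified heat
flow from a slowly decaying exponential. One shows that the flow spreads at most
diffusively, and a second use of the log-Harnack inequality turns this into
doubling.

Most of the work in~\cite{DLZ} lies in the diffusive bound. It rests on a
sixth-moment estimate for logarithmic gradients
\cite[Proposition~4.2 and Section~8]{DLZ}, which is applied to a family of
Laplace transforms of the flow and then integrated in the Laplace parameter
\cite[Section~4.2]{DLZ}. We replace all of this by differentiating the Fisher
information $J=\int e^u\,\Gamma u\dd m$ along the flow. If the increments of $u$
are $O(\sigma)$, then
\[
 J'=-2\int e^u\,\Gamma_2u\dd m+O(\sigma^5),
 \qquad
 \int e^u\,\Gamma_2u\dd m\ge cJ^2-CK_-^2 .
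\]
At a length scale $r\le K_-^{-1/2}$, the rough volume bound permits the choice
$\sigma=r^{-4/5}$. Both errors are then $O(r^{-4})$, so $J(t)\le C/t$ up to time
$r^2$, and the diffusive bound follows. The model is the inequality
$J'\le-2J^2/n$ for the heat flow on $\R^n$, which underlies the concavity of
entropy power~\cite{Costa,Villani}. Controlling displacement through Fisher
information goes back to Nash~\cite{Nash}. The lower bound for $\Gamma_2$ comes
from testing against point masses, an idea of~\cite{GHH} that was adapted to
weights in~\cite{DLZ}.

The other steps also become shorter. A single lemma gives Theorem~\ref{thm:LH}
for all $t$ and $K$, in place of \cite[Lemmas~3.1--3.3]{DLZ} and a separate
treatment of small times. Entropy is estimated only at integer times, so it is
never differentiated. Large radii need no covering argument. No result of the
papers above is assumed.

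\subsection*{Use of artificial intelligence}
This article was written by Claude, an AI system.

\section{Preliminaries}

From now on \eqref{eq:geometry} and $\CD(K,\infty)$ are assumed, and $m$ is
scaled so that $m_-=1$. The letters $C,c$ denote positive constants that may
change from line to line. They depend only on $\eps$ and $\kappa$, as do the
constants implicit in $O(\cdot)$.

\subsection{The heat semigroup and edge sums}
Each vertex has at most $1/\eps$ neighbours. The operator $L$ is bounded on
$\ell^\infty(V)$ and on $\ell^1(m)$, and $P_t=e^{-t}\sum_jt^jP^j/j!$. Thus, for
$t>0$, $P_t$ is a strictly positive Markov kernel, reversible for $m$. In
particular it preserves the integral $\int f\dd m=\sum_xm(x)f(x)$.

Let $\Lip f=\sup_{x\sim y}|f(y)-f(x)|$. The symbol $\sum_E$ denotes a sum over
unordered edges $\{x,y\}$, in which
\[
 w=m(x)p(x,y),\qquad \nabla f=f(y)-f(x),\qquad \bar f=\tfrac12(f(x)+f(y)).
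\]
No summand will depend on the orientation of the edge. For $q\ge0$ we have
$\sum_Ew\bar q\le\frac12\norm q_1$. If $q=e^u$, then
$\nabla q=2\bar q\tanh(\nabla u/2)$, and hence
\begin{equation}\label{eq:tanh}
 |\nabla q-\bar q\,\nabla u|\le\tfrac1{12}\,\bar q\,|\nabla u|^3 .
\end{equation}
We also have $e^{-u}Le^u=Lu+\Psi u$, where
\[
 \Psi u(x)=\sum_yp(x,y)\Upsilon(u(y)-u(x)),\qquad \Upsilon(b)=e^b-1-b\ge0 .
\]

\subsection{Bakry--\'Emery curvature}
The forms $\Gamma$ and $\Gamma_2$ are given by
\begin{align*}
 2\Gamma(f,g)(x)&=\sum_yp(x,y)(f(y)-f(x))(g(y)-g(x)),\\
 2\Gamma_2(f,g)&=L\Gamma(f,g)-\Gamma(f,Lg)-\Gamma(g,Lf),
\end{align*}
with $\Gamma f=\Gamma(f,f)$ and $\Gamma_2f=\Gamma_2(f,f)$. The condition
$\CD(K,\infty)$ says that $\Gamma_2f\ge K\Gamma f$ on $V$ for all $f:V\to\R$.
Directly from the definitions,
\begin{equation}\label{eq:basic}
 \eps\,(f(y)-f(x))^2\le2\Gamma f(x)\quad(x\sim y),\qquad
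 (Lf)^2\le2\Gamma f\le(\Lip f)^2 .
\end{equation}
If $q\in\ell^1(m)$ and $f,g$ are Lipschitz, reversibility gives
\begin{equation}\label{eq:parts}
 \int q\,Lf\dd m=-\sum_Ew\,\nabla q\,\nabla f,\qquad
 \int q\,\Gamma(f,g)\dd m=\sum_Ew\,\bar q\,\nabla f\,\nabla g .
\end{equation}
For bounded $f$, the first quantity also equals $\int f\,Lq\dd m$. Finally, we
need the standard estimate (see~\cite{LinLiu})
\begin{equation}\label{eq:gradient}
 \Gamma P_tf\le e^{-2Kt}P_t\Gamma f\qquad(f\in\ell^\infty(V)).
\end{equation}
It holds because $s\mapsto e^{-2Ks}P_s\Gamma(P_{t-s}f)$ has the nonnegative
derivative $2e^{-2Ks}P_s(\Gamma_2-K\Gamma)(P_{t-s}f)$.

\subsection{Entropy}
For strictly positive probability measures $\mu,\nu$ on $V$, let
$H(\mu)=-\sum\mu\log\mu$ and $D(\mu\Vert\nu)=\sum\mu\log(\mu/\nu)$. Then
\begin{equation}\label{eq:gibbs}
 H(\mu)\le H(\mu)+D(\mu\Vert\nu)=-\sum\mu\log\nu .
\end{equation}
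The Donsker--Varadhan formula \cite[Chapter~4]{PW} states that $D(\mu\Vert\nu)$
is the supremum of $\sum\mu g-\log\sum\nu e^g$ over bounded $g$. It shows that
the two forms of Theorem~\ref{thm:LH} are equivalent.

\section{Log-Harnack inequality}

\subsection{Proof of the log-Harnack inequality}
As in~\cite{DLZ}, we interpolate between the two sides of \eqref{eq:LH} and
follow a geodesic one edge at a time. The new point is that $\Gamma F$ only has
to be controlled by $(I+P)\partial_sF$, not by $\partial_sF$.

\begin{lemma}\label{lem:harnack}
Let $F_s(x)$ be $C^1$ in $s\in[0,t]$ for each $x$, and let $\theta>0$ be
continuous on $[0,t]$. If
\[
 \partial_sF_s\ge0\qquad\text{and}\qquad
 (I+P)\partial_sF_s\ge2\eps\,\theta(s)\,\Gamma F_s ,
\]
then $F_0(x)-F_t(y)\le10\pi\dist(x,y)^2\big/\bigl(\eps^2\int_0^t\theta\bigr)$
for all $x,y\in V$.
\end{lemma}

\begin{proof}
Let $x\sim y$ and $0\le a<b\le t$, and suppose that
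$\delta=F_a(x)-F_b(y)>0$. For $s\in[a,b]$ put
\[
 g(s)=\sqrt{2\Gamma F_s(y)/\eps},\qquad
 h(s)=LF_s(y)-2\bigl(F_b(y)-F_s(y)\bigr).
\]
By monotonicity and \eqref{eq:basic},
\[
 \delta+\bigl(F_b(y)-F_s(y)\bigr)\le F_s(x)-F_s(y)\le g(s),\qquad
 |LF_s(y)|\le g(s).
\]
As $F_b(y)-F_s(y)\ge0$, this gives $\delta\le g$ and $|h|\le3g$. Since
$L+2I=I+P$,
\[
 h'=(I+P)\partial_sF_s(y)\ge\eps^2\theta g^2
 \ge\frac{\eps^2\theta}{10}(\delta^2+h^2).
\]
So $\arctan(h/\delta)$ has derivative at least $\eps^2\theta\delta/10$. It cannot
increase by more than $\pi$, and therefore
\begin{equation}\label{eq:edge}
 F_a(x)-F_b(y)\le\frac{10\pi}{\eps^2\int_a^b\theta}.
\end{equation}
This bound is trivially true if $\delta\le0$.

Now let $\dist(x,y)=n\ge1$. Cut $[0,t]$ into $n$ intervals on which $\theta$ has
the same integral, apply \eqref{eq:edge} to the $i$th interval and the $i$th
edge of a geodesic from $x$ to $y$, and add. The case $x=y$ follows from
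monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LH}]
For $y\sim x$ we have $\Psi v(y)\ge\eps\Upsilon(v(x)-v(y))$. Together with
$\Upsilon(b)+\Upsilon(-b)\ge b^2$, this shows that every function $v$ satisfies
\[
 (I+P)\Psi v\ge2\eps\,\Gamma v .
\]
Put $v_s=\log P_sf$ and $F_s=P_{t-s}v_s$. Then $\partial_sv_s=Lv_s+\Psi v_s$,
so $\partial_sF_s=P_{t-s}\Psi v_s\ge0$. Since $P$ commutes with $P_{t-s}$,
\eqref{eq:gradient} gives
\[
 (I+P)\partial_sF_s\ge2\eps\,P_{t-s}\Gamma v_s\ge2\eps\,e^{2K(t-s)}\,\Gamma F_s .
\]
Lemma~\ref{lem:harnack} with $\theta(s)=e^{2K(t-s)}$ is now \eqref{eq:LH}.
\end{proof}

\subsection{Coarse volume growth}
Call an integer $r\ge2$ \emph{admissible} if $K_-r^2\le1$. For such $r$ and
$0<t\le r^2$ we have $I_K(t)\ge e^{-2}t$, so the last term of \eqref{eq:LH} is
at most $C\dist(x,y)^2/t$. The next proof is a discrete-time form of the
argument in \cite[Section~3.2]{DLZ}.

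\begin{proposition}\label{prop:coarse}
If $r$ is admissible, then $|B(o,r)|\le r^C$ for every $o\in V$.
\end{proposition}

\begin{proof}
Let $H_n=\sup_xH(p_n(x,\cdot))$. A sample from $p_1(x,\cdot)$ is obtained by
taking a Poisson number $N$ of steps of $P$, where $\mathbb EN=1$ and
$\mathbb EN^2=2$. Each step has at most $1+1/\eps$ outcomes, so
$H_1\le H(N)+\log(1+1/\eps)\le C$. Also $\sum_yp_1(x,y)\dist(x,y)^2\le2$. For
integers $1\le n<r^2$, \eqref{eq:gibbs} and Theorem~\ref{thm:LH} give
\begin{align*}
 H(p_{n+1}(x,\cdot))&\le-\sum_zp_{n+1}(x,z)\log p_n(x,z)\\
 &=\sum_yp_1(x,y)\bigl[H(p_n(y,\cdot))+D(p_n(y,\cdot)\Vert p_n(x,\cdot))\bigr]
 \le H_n+\frac Cn .
\end{align*}
Hence $H_T\le C\log r$ for $T=r^2$. Put $f=p_T(o,\cdot)$. Applying
\eqref{eq:LH} to $f+\tau$ and letting $\tau\downarrow0$, we get
$-H_T\le\log P_Tf(y)+C$ for $y\in B(o,r)$. Thus $P_Tf\ge r^{-C}$ on $B(o,r)$,
while $\int P_Tf\dd m=\int f\dd m\le\kappa$. The claim follows because $m\ge1$
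and $r\ge2$.
\end{proof}

\section{Fisher information and volume doubling}

The following inequality takes the place of a dimension bound. It is proved in
Section~\ref{sec:CD}.

\begin{proposition}[Integrated curvature-dimension inequality]\label{prop:CD}
Suppose that $K_-\le1$, $\Lip u\le1$ and $\norm{e^u}_1\le2$. Then
\[
 \int e^u\,\Gamma_2u\dd m\ge c\Bigl(\int e^u\,\Gamma u\dd m\Bigr)^2-CK_-^2 .
\]
\end{proposition}

\subsection{The modified heat flow}
Fix $o\in V$ and an admissible $r\ge r_0$. Here $r_0=r_0(\eps,\kappa)\ge2$ is a
large integer, which we enlarge finitely many times. Define
\[
 \sigma=r^{-4/5},\qquad q_0=Z^{-1}e^{-\sigma\dist(o,\cdot)},\qquad u_0=\log q_0,
\]
where $Z$ is chosen so that $\norm{q_0}_1=1$. Since $r$ is an integer,
Proposition~\ref{prop:coarse} implies $|B(o,jr)|\le r^{Cj}$ for $j=1,2,\dots$.
For large $r_0$ it follows that
\[
 \sum_{x\notin B(o,r)}m(x)e^{-\sigma\dist(o,x)}
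 \le\kappa\sum_{j\ge1}r^{C(j+1)}e^{-jr^{1/5}}\le\frac18 .
\]
Thus $1\le Z<\infty$, and
\begin{equation}\label{eq:tail}
 \sum_{x\notin B(o,r)}m(x)q_0(x)\le\frac18 .
\end{equation}
The gradient bound in the next lemma is M\"unch's~\cite{Munch}; compare
\cite[Lemma~4.4]{DLZ}.

\begin{lemma}\label{lem:flow}
The equation $\partial_tu=Lu+\Gamma u$ with initial value $u_0$ has a solution
such that $u-u_0\in C^1([0,r^2],\ell^\infty(V))$. The function $q=e^u$ belongs
to $C^1([0,r^2],\ell^1(m))$, and on $[0,r^2]$
\[
 \Lip u_t\le C\sigma\le1,\qquad |\partial_tq-Lq|\le C\sigma^3q,\qquad
 q_t\le2P_tq_0 .
\]
In particular, $\norm{q_t}_1\le2$.
\end{lemma}

\begin{proof}
Since $\Lip u_0\le\sigma$, the equation is an ordinary differential equation for
$u-u_0$ in $\ell^\infty(V)$ with a bounded quadratic right-hand side. Take its
maximal solution and put $G=\Gamma u$. By the definition of $\Gamma_2$,
\begin{equation}\label{eq:bochner}
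 \partial_tG=LG+2\Gamma(u,G)-2\Gamma_2u .
\end{equation}
As long as $\Lip u_t\le1$, we have
\[
 \bigl(LG+2\Gamma(u,G)\bigr)(x)
 =\sum_yp(x,y)\bigl(1+u(y)-u(x)\bigr)\bigl(G(y)-G(x)\bigr)
 \le2\bigl(\norm G_\infty-G(x)\bigr),
\]
and so $\partial_t(e^{2t}G)\le(2+2K_-)e^{2t}\norm G_\infty$. Gronwall's lemma
gives $\norm{G_t}_\infty\le e^{2K_-t}\sigma^2/2$. For $t\le r^2$ and large
$r_0$, \eqref{eq:basic} then yields $\Lip u_t\le e\sigma/\sqrt\eps\le1/2$. By
continuity, $\Lip u_t$ does not reach $1$ up to time $r^2$. In particular
$\partial_tu$ stays bounded, and the solution exists on $[0,r^2]$.

The formula $q_t=q_0e^{u_t-u_0}$ shows that $q$ is $C^1$ in $\ell^1(m)$. We have
$\partial_tq-Lq=(\Gamma u-\Psi u)q$, and Taylor's formula gives
$|\Gamma u-\Psi u|\le\omega:=C\sigma^3$. Hence
$s\mapsto e^{-\omega s}P_{t-s}q_s$ is nonincreasing, and
$q_t\le e^{\omega t}P_tq_0$. Finally, $\omega r^2=Cr^{-2/5}\le\log2$ for large
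$r_0$.
\end{proof}

\subsection{Decay of the Fisher information}

\begin{lemma}\label{lem:fisher}
The function $J(t)=\int q_t\,\Gamma u_t\dd m$ satisfies $J(t)\le C/t$ for
$0<t\le r^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flow}, $J$ is $C^1$ and $0\le G=\Gamma u\le C\sigma^2$. Using
\eqref{eq:bochner} and then \eqref{eq:parts}, we find
\begin{align*}
 J'+2\int q\,\Gamma_2u\dd m
 &=\int G\,(\partial_tq-Lq)\dd m
   +\int\bigl(G\,Lq+q\,LG+2q\,\Gamma(u,G)\bigr)\dd m\\
 &=\int G\,(\partial_tq-Lq)\dd m
   +2\sum_Ew\,\nabla G\,(\bar q\,\nabla u-\nabla q).
\end{align*}
By Lemma~\ref{lem:flow} and \eqref{eq:tanh}, both terms are
$O(\sigma^5)=O(r^{-4})$. Since also $K_-^2\le r^{-4}$,
Proposition~\ref{prop:CD} gives
\[
 J'\le-cJ^2+Cr^{-4}.
\]
Therefore $Y=tJ$ satisfies $Y(0)=0$ and $tY'\le Y-cY^2+C$ on $[0,r^2]$. At a
positive maximum of $Y$ we have $Y'\ge0$, so $cY^2\le Y+C$ there. Hence
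$Y\le C$.
\end{proof}

\begin{proposition}\label{prop:hit}
There is $\eta=\eta(\eps,\kappa)\in(0,1]$ such that, for every admissible
$r\ge r_0$ and $T=\eta r^2$,
\[
 P_T\1_{B(o,2r)}(y)\ge c\qquad\text{whenever }\dist(o,y)\le3r .
\]
\end{proposition}

\begin{proof}
Let $\phi=\min\{1,(2-\dist(o,\cdot)/r)_+\}$, so that
$\1_{B(o,r)}\le\phi\le\1_{B(o,2r)}$ and $\Lip\phi\le1/r$. By \eqref{eq:tanh},
$|\nabla q|\le2\bar q\,|\nabla u|$. Moreover $\sum_Ew\bar q\le1$ and
$\sum_Ew\bar q\,(\nabla u)^2=J$. So \eqref{eq:parts} and Cauchy--Schwarz give
\[
 \Bigl|\frac{\mathrm d}{\mathrm dt}\int\phi\,q_t\dd m\Bigr|
 \le\frac1r\sum_Ew\,|\nabla q|+C\sigma^3\le\frac{2\sqrt{J(t)}}r+C\sigma^3 .
\]
Integrating, and using \eqref{eq:tail} and Lemma~\ref{lem:fisher}, we obtain
\[
 \int\phi\,q_T\dd m\ge\frac78-C\sqrt\eta-Cr^{-2/5}\ge\frac34
\]
for small $\eta$ and large $r_0$. On the other hand, Lemma~\ref{lem:flow},
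reversibility and \eqref{eq:tail} give
\[
 \int\phi\,q_T\dd m\le2\int q_0\,P_T\phi\dd m\le2\max_{B(o,r)}P_T\phi+\frac14 .
\]
Hence $P_T\phi(x)\ge1/4$ for some $x\in B(o,r)$.

If $\dist(o,y)\le3r$, then $\dist(x,y)\le4r$. At time $T$, the last term of
\eqref{eq:LH} is therefore at most a constant $M=M(\eps,\kappa)$. Put
$A=4(M+1)$ and $f=1+(e^A-1)\phi$. By convexity $f\ge e^{A\phi}$, so
\[
 M+1\le A\,P_T\phi(x)\le P_T(\log f)(x)\le\log\bigl(1+e^AP_T\phi(y)\bigr)+M .
\]
Thus $P_T\phi(y)\ge e^{-A}$.
\end{proof}

\subsection{Volume doubling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $v(n)=\vol(B(o,n))$ for integers $n\ge0$. We have
$P\1_{B(o,n)}\ge\eps$ on $B(o,n+1)\setminus B(o,n)$, and $P$ preserves
integrals. Hence
\begin{equation}\label{eq:small}
 v(n+1)\le(1+1/\eps)\,v(n)\qquad(n\ge0).
\end{equation}
Next let $r\ge r_0$ be admissible and let $n\ge2r$. Every $y\in B(o,n+r)$ is
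within distance $3r$ of some $o'\in B(o,n-2r)$, and $B(o',2r)\subseteq B(o,n)$.
Proposition~\ref{prop:hit} with centre $o'$ gives $P_T\1_{B(o,n)}(y)\ge c$.
Integrating over $y$, we get
\begin{equation}\label{eq:large}
 v(n+r)\le C\,v(n)\qquad(n\ge2r).
\end{equation}

Given $R>0$, put $n=\lfloor R\rfloor$. It suffices to bound $v(2n+1)/v(n)$. Let
\[
 \Lambda=\max\{1,\sqrt{K_-}\,R\},\qquad r=\lfloor R/(2\Lambda)\rfloor .
\]
If $r\ge r_0$, then $r$ is admissible, $2r\le n$ and $r\ge R/(4\Lambda)$. In this
case $\lceil(n+1)/r\rceil\le1+8\Lambda$ applications of \eqref{eq:large} lead
from $n$ to at least $2n+1$. If $r<r_0$, then $R<2r_0\Lambda$, and we apply
\eqref{eq:small} $n+1\le1+2r_0\Lambda$ times. In both cases
\[
 v(2n+1)\le e^{C\Lambda}v(n)\le e^Ce^{C\sqrt{K_-}\,R}\,v(n). \qedhere
\]
\end{proof}

\section{Proof of the integrated curvature-dimension inequality}\label{sec:CD}

The curvature condition controls a second Laplacian, whose weights are symmetric
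with respect to counting measure:
\[
 \cA u(z)=\sum_{y\sim z}p(z,y)p(y,z)\bigl(u(y)-u(z)\bigr).
\]
Identity \eqref{eq:local} below is taken from \cite[Lemma~3.1]{GHH} in the
unweighted case and from \cite[Lemma~8.3]{DLZ} in general. We combine it with
\eqref{eq:global}, which eliminates $L^2u$ pointwise.

\begin{proof}[Proof of Proposition~\ref{prop:CD}]
Fix $z\in V$, and let $\1_z$ be its indicator function and $\beta=1-p(z,z)$.
For $y\sim z$ and any function $f$,
\begin{gather*}
 2\Gamma(f,\1_z)(z)=-Lf(z),\qquad 2\Gamma(f,\1_z)(y)=p(y,z)(f(z)-f(y)),\\
 L\1_z(y)-L\1_z(z)=p(y,z)+\beta .
\end{gather*}
At the vertex $z$, it follows that
\[
 2L\Gamma(u,\1_z)=\beta Lu-\cA u,\qquad
 2\Gamma(u,L\1_z)=\beta Lu+\cA u,\qquad
 2\Gamma(\1_z,Lu)=-L^2u .
\]
Therefore
\begin{equation}\label{eq:local}
 4\Gamma_2(u,\1_z)(z)=L^2u(z)-2\cA u(z).
\end{equation}
The function $\Gamma_2(u,\1_z)$ vanishes outside $B(z,2)$. Summation by parts,
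in which all sums are finite, gives
\begin{equation}\label{eq:global}
 \sum_{x\in B(z,2)}m(x)\Gamma_2(u,\1_z)(x)=\int Lu\,L\1_z\dd m=m(z)L^2u(z).
\end{equation}

By $\CD(K,\infty)$, the form $Q=\Gamma_2+K_-\Gamma$ is positive semidefinite at
every vertex. We have $Q(\1_z)\le C$ and $|\Gamma(u,\1_z)|\le1$, so
Cauchy--Schwarz gives $|\Gamma_2(u,\1_z)|\le C\sqrt{Q(u)}+K_-$. With
\eqref{eq:local} and \eqref{eq:global}, this yields
\begin{equation}\label{eq:A}
 |\cA u(z)|\le C\sum_{x\in B(z,2)}\bigl(\sqrt{Q(u)(x)}+K_-\bigr).
\end{equation}

Now put $q=e^u$ and $J=\int q\,\Gamma u\dd m$. All sums below converge
absolutely, because $q$ is summable and $u$ is Lipschitz. On every edge,
$p(x,y)p(y,x)\ge\eps w/\kappa$, and \eqref{eq:tanh} gives
$\nabla q\,\nabla u\ge\frac12\bar q\,(\nabla u)^2$. Hence, by \eqref{eq:parts},
\[
 \frac\eps{2\kappa}J\le\sum_Ep(x,y)p(y,x)\,\nabla q\,\nabla u
 =-\sum_zq(z)\cA u(z).
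\]
Insert \eqref{eq:A}. Since $q(z)\le e^2q(x)$ for $x\in B(z,2)$, and since
$|B(x,2)|\le C$ and $m\ge1$, we obtain
\[
 J\le C\int q\,\bigl(\sqrt{Q(u)}+K_-\bigr)\dd m .
\]
Cauchy--Schwarz and $\norm q_1\le2$ then give
\[
 J^2\le C\Bigl(\int q\,Q(u)\dd m+K_-^2\Bigr)
 =C\Bigl(\int q\,\Gamma_2u\dd m+K_-J+K_-^2\Bigr).
\]
The inequality $CK_-J\le\frac12J^2+\frac12C^2K_-^2$ completes the proof.
\end{proof}

\end{document}
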